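\documentclass{amsart}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\E}{{\mathbf E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Lo}{{\mathcal L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\T}{{\mathbb T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an averaging principle]{A short proof of the averaging
principle for completely integrable stochastic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of X.-M. Li's averaging principle for a perturbation
of size $\epsilon$ of a completely integrable stochastic Hamiltonian system. It
rests on one estimate, which says that the angle is nearly uniform given the state
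some time earlier. Used at all time lags together, this estimate splits the
averaging error into martingales. No Poisson equation, regularity theory or
ergodic theorem is needed. The perturbation need only be locally Lipschitz, and
the rate is the optimal $\epsilon^{1/2}$ in place of $\epsilon^{1/4}$. As a
supplement we deduce the diffusion limit for Hamiltonian perturbations.
\end{abstract}
\maketitle

\section{Introduction}

{\it The Model.} Let $(M,\omega)$ be a symplectic manifold of dimension $2n$. Let
$H=(H_1,\dots,H_n):M\to\R^n$ be a smooth proper map whose components Poisson
commute and are independent almost everywhere, and define $X_{H_k}$ by
$\iota_{X_{H_k}}\omega=dH_k$. Li \cite{Li} studied the Stratonovich equation
\begin{equation}\label{sde}
dy^\epsilon_t=\sum_{k=1}^n X_{H_k}(y^\epsilon_t)\circ dB^k_t+V(y^\epsilon_t)\,dt
+\epsilon K(y^\epsilon_t)\,dt,\qquad y^\epsilon_0=y_0 .
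\end{equation}
Here $B$ is an $n$-dimensional Brownian motion on $(\Omega,\F,\F_t,P)$, and $V$ is
a $C^1$ vector field which preserves $H$ and commutes with every $X_{H_k}$. We take
$0<\epsilon\le1$ and ask only that the vector field $K$ be locally Lipschitz.
Without $K$, the solution diffuses on one invariant torus. With $K$, it also moves
across the tori at a speed of order $\epsilon$, and the problem is to describe this
slow motion.

\medskip

{\it Main Results.} Let $y_0$ lie in an action-angle chart $U_0$. Put
$H^\epsilon(t)=H(y^\epsilon_{t/\epsilon})$, and let $T^\epsilon$ be the exit time
of $y^\epsilon_{t/\epsilon}$ from $U_0$. Let $\bar H$ be the solution, starting at
$H(y_0)$, of the ordinary differential equation whose right hand side is the torus
average of $dH(K)$. We prove that, as long as $\bar H$ stays in $H(U_0)$,
$$\Big\|\sup_{s\le t}|H^\epsilon(s\wedge T^\epsilon)-\bar H(s\wedge T^\epsilon)|
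\Big\|_{L^\beta}\le C\epsilon^{1/2},\qquad\beta>1,$$
together with the corresponding bound on the probability of an early exit. This is
Theorem \ref{main}. It contains the main theorem of \cite[Theorem 3.3]{Li}, where
the rate is $\epsilon^{1/4}$. Section \ref{sec:ham} is a supplement, which the
main proof does not use. It derives the second result of \cite{Li}, the diffusion
limit at times of order $\epsilon^{-2}$ for Hamiltonian $K$, and corrects its
coefficients.

\medskip

{\it Remarks On The Proof.} The argument of \cite{Li} follows Khasminskii
\cite{Kh}. Time is cut into blocks of length about $\epsilon^{-q}$, the unperturbed
flow is restarted in each block, a quantitative law of large numbers is applied to
it, and a Riemann sum is reassembled. This produces errors of orders
$\epsilon^{1-2q}$ and $\epsilon^{q/2}$. (As displayed in the arXiv version, they
balance at $\epsilon^{1/5}$, not $\epsilon^{1/4}$.) The scheme was carried over to
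foliated spaces in \cite{GR}; see \cite{HR,WCD} for L\'evy noise and \cite{Li2} for
general slow-fast systems on manifolds.

The shortest existing route that we know is the corrector method; see
\cite{PSV,PV}, \cite[Chapter 17]{PS} and \cite{RSX}. It gives the exponent $1/2$,
so we claim no novelty for the exponent. One solves a Poisson equation on every
torus, shows that the solution is twice differentiable along the tori and once
across them, and applies It\^o's formula to it. For smooth data a Fourier series
supplies this regularity. For $C^1$ data, which the model of \cite{Li} allows, it
needs finer estimates, such as the heat kernel bounds of \cite[Section 3]{RSX}.
Pepin \cite{Pe} obtains the exponent $1/2$ for a class of diffusions by
forward-backward martingales and entropy estimates.

The proof below needs neither a corrector nor a law of large numbers. Given the
state $l$ time units ago, the angle is a Gaussian vector up to an error
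$O(\epsilon l^2)$, and this Gaussian vector is uniform on the torus up to an error
$O(e^{-cl})$. These errors are summed over the lags $l<\epsilon^{-1/4}$, and the sum
is bounded. Once the equation is written in coordinates, the only tools are the
It\^o isometry and the inequalities of Burkholder and Gronwall.

Each ingredient is classical. Freezing the slow variable is Khasminskii's idea, and
the error $\epsilon l^2$ appears in \cite[Lemma 3.1]{Li}. Splitting a uniform part
off a transition law is Doeblin's argument. The decomposition by lags is McLeish's
mixingale decomposition \cite{McL}, which has its roots in Gordin's work \cite{Go}.
Conditional expectations are exploited in a similar spirit in stochastic sewing
\cite{Le,HL}. Our contribution is the observation that these ingredients suffice,
and lose nothing in the rate.

\section{Preliminaries}

\subsection{The equation in action-angle coordinates}
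Let $\T^n=\R^n/2\pi\Z^n$ and let $\mu$ be its Haar probability measure. As in
\cite{Li}, an action-angle chart is a chart $U_0$ of the kind given by the
Liouville--Arnold theorem \cite[Chapter 10]{Ar}, over a bounded open set $D=H(U_0)$.
The actions and $a=H$ are smooth functions of each other. We may therefore identify
$U_0$ with $D\times\T^n$ by the coordinates $(a,\theta)$, and then
$$X_{H_k}=\sum_j\sigma_{jk}(a)\,\partial_{\theta_j},$$
where the matrix $\sigma(a)$ is smooth and invertible. The hypothesis of \cite{Li}
is the following.

\medskip\noindent
{\bf Condition R:} The point $y_0$ lies in an action-angle chart $U_0$, and
$\omega(V,X_{H_k})=0$ and $[V,X_{H_k}]=0$ for all $k$.
\medskip

The first identity gives $V=\sum_jv_j\partial_{\theta_j}$. The second then reads
$X_{H_k}v_j=0$, so $v$ depends on $a$ alone. Write $K=(g,\kappa)$ in the
coordinates $(a,\theta)$, so that $g_i=dH_i(K)=\omega(X_{H_i},K)$. In $U_0$,
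equation \eqref{sde} becomes
\begin{equation}\label{coord}
da=\epsilon g(a,\theta)\,dt,\qquad
d\theta=\sigma(a)\,dB+v(a)\,dt+\epsilon\kappa(a,\theta)\,dt .
\end{equation}
There is no Stratonovich correction, because $a$ has finite variation.

\subsection{Switching off the perturbation}\label{sec:off}
Fix a compact set $\Lambda\subset D$ with $H(y_0)$ in its interior $\Lambda^\circ$.
On $\Lambda\times\T^n$ all the coefficients in \eqref{coord} are bounded and
Lipschitz. Let $\tau$ be the exit time of $y^\epsilon$ from
$\Lambda^\circ\times\T^n$. For all $s\ge0$ define $x_s=(a_s,\theta_s)$ by
\begin{equation}\label{off}
a_s=H(y^\epsilon_{s\wedge\tau}),\qquad
\theta_s=\theta_0+\int_0^s\sigma(a_r)\,dB_r+\int_0^sv(a_r)\,dr
+\epsilon\int_0^{s\wedge\tau}\kappa(y^\epsilon_r)\,dr,
\end{equation}
where $\theta_0$ is the angle of $y_0$. We compute $\theta_s$ in $\R^n$ and read it
modulo $2\pi$. Then $x_s=y^\epsilon_s$ for $s\le\tau$, the process $x$ never leaves
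$\Lambda\times\T^n$, and
\begin{equation}\label{slow}
|a_r-a_s|\le C\epsilon|r-s|\qquad\text{for all }r,s\ge0 .
\end{equation}

\subsection{Conventions}
A function $f$ on $\Lambda\times\T^n$ is \emph{centred} if
$\int f(a,\cdot)\,d\mu=0$ for every $a\in\Lambda$. We write $\E_s$ for
$\E(\,\cdot\,|\F_s)$ and $\|\cdot\|_\beta$ for the norm of $L^\beta(P)$. The
positive constants $C,c$ may depend on $\Lambda$, $\beta$, $f$ and the vector
fields, but not on $\epsilon$ or on any time variable. We use Burkholder's
inequality \cite{Bu} in the following form: if $d_1,\dots,d_N$ are martingale
differences with $|d_j|\le b$, then
\begin{equation}\label{burk}
\Big\|\max_{k\le N}|d_1+\dots+d_k|\Big\|_\beta\le C_\beta\,b\sqrt N,\qquad\beta>1 .
\end{equation}

\section{The Averaging Principle}

Throughout this section Condition R holds and $x$ is the process \eqref{off}.

\begin{lemma}\label{lag}
If $f$ is Lipschitz and centred, then for all $s,l\ge0$, almost surely,
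$$|\E_sf(x_{s+l})|\le C(e^{-cl}+\epsilon l^2).$$
\end{lemma}

\begin{proof}
Since $f$ is bounded we may assume $l\ge1$. Put
$$\theta'=\theta_s+l\,v(a_s)+\sigma(a_s)(B_{s+l}-B_s).$$
By \eqref{off} and \eqref{slow},
$$\theta_{s+l}-\theta'=\int_s^{s+l}\big(\sigma(a_r)-\sigma(a_s)\big)\,dB_r
+O(\epsilon l^2).$$
By the It\^o isometry and \eqref{slow}, the integral has conditional second moment
at most $C\epsilon^2l^3$. As $f$ is Lipschitz,
$$\E_s|f(x_{s+l})-f(a_s,\theta')|\le C\epsilon l^2 .$$

It remains to bound $\E_sf(a_s,\theta')$. The Gaussian density of $\sigma(a)B_1$
has a positive lower bound on $[0,2\pi]^n$, uniformly in $a\in\Lambda$. Modulo
$2\pi$, its law is therefore $p\mu+(1-p)\nu_a$, where $\nu_a$ is a probability
measure and $p\in(0,1)$ does not depend on $a$. Given $\F_s$, the angle $\theta'$
is a sum of independent terms, $\lfloor l\rfloor$ of which have this law with
$a=a_s$. The convolution of $\mu$ with any probability measure is $\mu$. So the
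conditional law of $\theta'$ is $\mu$ apart from a component of mass
$(1-p)^{\lfloor l\rfloor}$. As $f$ is centred,
$|\E_sf(a_s,\theta')|\le(1-p)^{\lfloor l\rfloor}\sup|f|$.
\end{proof}

\begin{lemma}\label{sum}
If $f$ is Lipschitz and centred, $\beta>1$, and $N\ge1/\epsilon$ is an integer,
then
$$\Big\|\sup_{s\le N}\Big|\int_0^sf(x_r)\,dr\Big|\,\Big\|_\beta
\le CN\sqrt\epsilon .$$
\end{lemma}

\begin{proof}
Put $\xi_j=\int_{j-1}^jf(x_r)\,dr$. For integers $0\le l\le j$ we have
$$|\E_{j-l}\xi_j|\le\rho_l:=C(e^{-cl}+\epsilon l^2),$$
by Lemma \ref{lag} if $l\ge1$, and trivially if $l=0$. Let
$L=\lceil\epsilon^{-1/4}\rceil$. Then $\sum_{l<L}\rho_l\le C$ and
$\rho_L\le C\sqrt\epsilon$. For $j>L$ write
$$\xi_j=\sum_{l=0}^{L-1}\big(\E_{j-l}\xi_j-\E_{j-l-1}\xi_j\big)+\E_{j-L}\xi_j .$$
For fixed $l$, the terms in brackets are martingale differences in $j$ for the
filtration $(\F_{j-l})_j$, and they are bounded by $2\rho_l$. Applying
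\eqref{burk} for each $l$ gives
$$\Big\|\max_{k\le N}\Big|\sum_{L<j\le k}\xi_j\Big|\,\Big\|_\beta
\le C\sqrt N\sum_{l<L}\rho_l+N\rho_L\le C\sqrt N+CN\sqrt\epsilon .$$
The integral over $[0,s]$ differs from the sum with $k=\lfloor s\rfloor$ by at most
$(L+1)\sup|f|$. Since $N\ge1/\epsilon$, both $L+1$ and $\sqrt N$ are at most
$CN\sqrt\epsilon$.
\end{proof}

\begin{theorem}\label{main}
Assume Condition R. Let $H^\epsilon(t)=H(y^\epsilon_{t/\epsilon})$ and let
$T^\epsilon$ be the exit time of $y^\epsilon_{t/\epsilon}$ from $U_0$. Let $\bar H$
solve
$$\frac{d}{dt}\bar H(t)=Q(\bar H(t)),\quad\bar H(0)=H(y_0),\qquad
Q_i(a)=\int_{\T^n}\omega(X_{H_i},K)(a,\theta)\,d\mu(\theta),$$
up to its exit time $T^0$ from $D$. Let $\beta>1$.
\begin{enumerate}
\item For each $t<T^0$ there is a constant $C(t)$, independent of $\epsilon$, with
$$\Big\|\sup_{s\le t}|H^\epsilon(s\wedge T^\epsilon)-\bar H(s\wedge T^\epsilon)|
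\Big\|_\beta\le C(t)\,\epsilon^{1/2}.$$
\item Let $r>0$ be such that $U=\{y\in M:|H(y)-H(y_0)|\le r\}\subset U_0$. For
$\delta>0$ put $T_\delta=\inf\{t:|\bar H(t)-H(y_0)|\ge r-\delta\}$. For every finite
$t\le T_\delta$, and in particular for $t=T_\delta$ if this is finite,
$$P(T^\epsilon<t)\le C(t)\,\delta^{-\beta}\epsilon^{\beta/2},$$
where $C(t)$ is independent of $\epsilon$ and $\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{example}
The exponent is optimal. Take $M=\R\times\T^1$, $\omega=d\theta\wedge da$, $H=a$,
$V=0$, $K=\cos\theta\,\partial_a$ and $y_0=(0,0)$. Then $\bar H=0$ and
$H^\epsilon(t)=\epsilon\int_0^{t/\epsilon}\cos B_s\,ds$. The identity
$2\,\E(\cos B_s\cos B_u)=e^{-(u-s)/2}+e^{-(u+3s)/2}$ for $s\le u$ gives
$\E\big(\int_0^T\cos B_s\,ds\big)^2=2T+O(1)$. Hence
$\|H^\epsilon(t)\|_2\sim\sqrt{2t\epsilon}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
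Suppose that $\delta>0$ and the compact set $\Lambda\subset D$ are such that
$\Lambda$ contains the closed $\delta$-neighbourhood of $\bar H([0,t])$. Use this
$\Lambda$ in Section \ref{sec:off} and set
$$Z=\sup_{s\le t\wedge\epsilon\tau}|H^\epsilon(s)-\bar H(s)| .$$
The components of $f=g-Q$ are Lipschitz and centred. By \eqref{coord}, for
$s\le t\wedge\epsilon\tau$,
$$H^\epsilon(s)-\bar H(s)=\int_0^s\big(Q(H^\epsilon(u))-Q(\bar H(u))\big)\,du
+\epsilon\int_0^{s/\epsilon}f(x_u)\,du .$$
Since $Q$ is Lipschitz on $\Lambda$, Gronwall's inequality and Lemma \ref{sum} with
$N=\lceil(1+t)/\epsilon\rceil$ give
\begin{equation}\label{Z}
\|Z\|_\beta\le e^{Ct}\,\epsilon\,\Big\|\sup_{s\le N}\Big|\int_0^sf(x_u)\,du\Big|\,
\Big\|_\beta\le C(2+t)e^{Ct}\sqrt\epsilon .
\end{equation}
Moreover $\epsilon\tau\le T^\epsilon$, and
\begin{equation}\label{exit}
Z\ge\delta\quad\text{on the event }\{\epsilon\tau\le t\},
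\end{equation}
because $H^\epsilon(\epsilon\tau)$ lies on the boundary of $\Lambda$.

For (1), such $\delta$ and $\Lambda$ exist because $\bar H([0,t])$ is a compact
subset of $D$. The supremum in (1) equals $Z$ if $\epsilon\tau>t$, and it never
exceeds $\operatorname{diam}D$. By \eqref{exit} it is at most
$(1+\delta^{-1}\operatorname{diam}D)Z$, and \eqref{Z} applies.

For (2) we may assume $\delta<r$, since otherwise $T_\delta=0$. Let $\Lambda$ be the
closed ball of radius $r$ about $H(y_0)$. The set $\Lambda\cap D=H(U)$ is nonempty,
open in $\Lambda$, and compact because $H$ is proper. Hence $\Lambda\subset D$. As
$t\le T_\delta$, the ball $\Lambda$ contains the closed $\delta$-neighbourhood of
$\bar H([0,t])$. So \eqref{exit} gives
$$P(T^\epsilon<t)\le P(Z\ge\delta)\le\delta^{-\beta}\|Z\|_\beta^\beta .$$
Now use \eqref{Z}, whose constants do not involve $\delta$.
\end{proof}

\section{Hamiltonian Perturbations}\label{sec:ham}

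Now let $V$ and $K$ be smooth, with $K=X_h$ on $U_0$ for a smooth function $h$. Then
$g_i=-X_{H_i}h$ is centred, so $\bar H$ is constant, and we pass to times of order
$\epsilon^{-2}$. The limit is expressed through the inverse of
$\Lo_0=\frac12\sum_kX_{H_k}^2+V$, so here a corrector is part of the statement. We
have $\Lo_0e^{im\cdot\theta}=\lambda_m(a)e^{im\cdot\theta}$, where
$$\lambda_m(a)=-\tfrac12|\sigma(a)^{\top}m|^2+i\,m\cdot v(a),\qquad m\in\Z^n .$$
Locally uniformly in $a$ and uniformly in $m\ne0$, each derivative of
$1/\lambda_m$ is bounded. Dividing the Fourier coefficients of $g_i$ by $\lambda_m$
therefore gives a smooth centred function $u_i$ with $\Lo_0u_i=g_i$. Define
$$A_{ij}(a)=\sum_k\int(X_{H_k}u_i)(X_{H_k}u_j)\,d\mu=-\int(g_iu_j+g_ju_i)\,d\mu,
\qquad b_i(a)=-\int Ku_i\,d\mu .$$
The two expressions for $A$ agree because $\int\Lo_0(u_iu_j)\,d\mu=0$. Put
$\A=\frac12\sum_{i,j}A_{ij}\partial_i\partial_j+\sum_ib_i\partial_i$.

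\begin{theorem}\label{second}
Assume Condition R, with $V$ and $K$ as above. Let $D_1\ni H(y_0)$ be an open set
whose closure lies in $D$, and let $S^\epsilon$ be the exit time of
$z^\epsilon_t=H(y^\epsilon_{t/\epsilon^2})$ from $D_1$. There is a diffusion $z$,
starting at $H(y_0)$ and with generator $\A$ on $D_1$, to which $z^\epsilon$
converges in law up to time $S^\epsilon$. Precisely, along any sequence
$\epsilon\to0$ the processes can be realised on one probability space so that, for
every $t$,
$$\sup_{s\le t\wedge S^\epsilon}|z^\epsilon_s-z_s|\to0\quad\text{almost surely.}$$
\end{theorem}

\begin{remark}
If $(a_{ij})$ and $\tilde b$ are the coefficients printed in
\cite[Theorem 4.1]{Li}, then $A_{ij}=a_{ij}+a_{ji}$ and $b=-2\tilde b$, and our $b$
is an It\^o drift. The printed normalisation cannot be kept. In Remark
\ref{example}, where $h=-\sin\theta$ and $u=-2\cos\theta$, it gives $a_{11}=1$,
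whereas $\E(z^\epsilon_t)^2\to2t$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{second}]
We follow the martingale method of \cite{PSV}, as \cite{Li} does. Replace $K$ by
$\chi(H)K$, where $\chi\in C_c^\infty(D)$ equals $1$ on $D_1$. This changes neither
$z^\epsilon$ up to time $S^\epsilon$ nor $\A$ on $D_1$. The function $g$ is still
centred, and $A$ and $b$ extend by zero to smooth functions on $\R^n$. If
$\operatorname{supp}\chi\subset\Lambda^\circ$, then $\tau=\infty$ and
$x=y^\epsilon$. By Skorokhod's representation theorem, it suffices to prove that the
modified $z^\epsilon$ converges in law in $C([0,\infty);\R^n)$.

Put $Y_t=z^\epsilon_t-\epsilon u(x_{t/\epsilon^2})$, and let $W$ be the Brownian
motion $W_t=\epsilon B_{t/\epsilon^2}$. Since $\Lo_0u=g$, It\^o's formula gives
$$dY_t=-(Ku)(x_{t/\epsilon^2})\,dt-\sum_k(X_{H_k}u)(x_{t/\epsilon^2})\,dW^k_t .$$
The coefficients are bounded uniformly in $\epsilon$, and
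$|Y-z^\epsilon|\le C\epsilon$. So the laws of $Y$ are tight by Kolmogorov's
criterion, and hence so are those of $z^\epsilon$. For $F\in C_c^\infty(\R^n)$ put
$$\Gamma=\tfrac12\sum_{i,j,k}(X_{H_k}u_i)(X_{H_k}u_j)\,\partial_i\partial_jF(a)
-\sum_i(Ku_i)\,\partial_iF(a).$$
By It\^o's formula for $F(Y_t)$, the process
$F(z^\epsilon_t)-\int_0^t\Gamma(x_{s/\epsilon^2})\,ds$ differs from a martingale by
at most $C(1+t)\epsilon$. The function $\Gamma-\A F$ is smooth and centred. By Lemma
\ref{sum} with $N=\lceil(1+t)/\epsilon^2\rceil$, replacing
$\Gamma(x_{s/\epsilon^2})$ by $\A F(z^\epsilon_s)$ changes the integral by at most
$C(2+t)\sqrt\epsilon$ in $L^2$. Hence every limit point of the laws of $z^\epsilon$
solves the martingale problem for $\A$, starting at $H(y_0)$.

A non-negative definite matrix function with bounded second derivatives has a
Lipschitz square root \cite[Theorem 5.2.3]{SV}. Thus $\A$ is the generator of an
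It\^o equation with Lipschitz coefficients, and its martingale problem has exactly
one solution.
\end{proof}

\end{document}
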